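\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}

\begin{document}

\title{Fully symmetric traces on arbitrary symmetrically normed ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every symmetrically normed ideal with a nontrivial positive singular trace has one which respects Hardy--Littlewood majorization. We also characterize the symmetrically normed ideals having a positive trace which does not respect this majorization, and show that such traces then span a space of dimension $2^{\mathfrak c}$. Finally, we construct a fully symmetric ideal whose positive traces are the multiples of a single fully symmetric singular trace. Thus, of the two additional hypotheses in a theorem of Sukochev and Zanin, full symmetry can be removed from the existence of fully symmetric traces, while the Fatou norm cannot be removed from the existence of other traces. The criteria extend to semifinite von Neumann algebras.
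\end{abstract}

\maketitle

\section{Introduction}

The first singular traces were found by Dixmier \cite{Dixmier} on Marcinkiewicz ideals of compact operators on a separable Hilbert space $H$. In this paper, a \emph{trace} on an ideal is a positive unitarily invariant linear functional. It is \emph{singular} if it vanishes on the operators of finite rank. Let $\mu(A)$ be the sequence of singular values of $A$, and write $B\prec\prec A$ if
$$\sum_{k=1}^n\mu(k,B)\leq\sum_{k=1}^n\mu(k,A),\quad n\geq1.$$
A trace $\varphi$ on an ideal $\mathcal E$ is \emph{fully symmetric} if $\varphi(B)\leq\varphi(A)$ for all positive $A,B\in\mathcal E$ with $B\prec\prec A$. Dixmier's traces have this property (see \cite{DPSS}). Kalton and Sukochev \cite{KScan} showed that some Marcinkiewicz ideals also carry traces without it.

Let $\mathcal E$ be a symmetrically normed ideal, that is, a Banach ideal $\{A:\mu(A)\in E\}$ with the norm $\|\mu(A)\|_E$, where $E\subset c_0$ is a symmetric Banach sequence space. It is called fully symmetric if $B\prec\prec A\in\mathcal E$ implies $B\in\mathcal E$ and $\|B\|_{\mathcal E}\leq\|A\|_{\mathcal E}$. Its norm is a Fatou norm if $0\leq x_n\uparrow x\in E$ implies $\|x_n\|_E\to\|x\|_E$. Set
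$$\pi(A)=\lim_{m\to\infty}\frac1m\|A^{\oplus m}\|_{\mathcal E}.$$
Sukochev and Zanin \cite[Theorem 5]{SZ} proved that $\mathcal E$ has a nontrivial singular trace exactly when $\pi\neq0$ and $\mathcal E$ is not the trace class $\mathcal L_1$. They showed that this trace can be chosen fully symmetric \emph{if $\mathcal E$ is fully symmetric}, or is a subspace of a fully symmetric ideal with the induced norm. They also showed that it can be chosen not fully symmetric \emph{if $\mathcal E$ is fully symmetric and has a Fatou norm}. The first result was complemented in \cite{SZdense}, again for fully symmetric ideals. Renorming does not remove hypotheses of this kind (see \cite{KS,SSS}), so two questions remain.

\begin{quest}\label{q1}
Does every symmetrically normed ideal with a nontrivial singular trace have a nontrivial fully symmetric singular trace?
\end{quest}

\begin{quest}\label{q2}
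Exactly which symmetrically normed ideals have a trace which is not fully symmetric? For fully symmetric ideals, is the Fatou norm needed in \cite{SZ}?
\end{quest}

Our main result answers both. Below, $\sigma_m$ repeats every term of a sequence $m$ times, $C$ is the Ces\`aro operator, and minima are pointwise. Sequences are identified with diagonal operators, and $\mathfrak c=2^{\aleph_0}$.

\begin{thm}\label{main}
For a symmetrically normed operator ideal $\mathcal E$, consider the following conditions.
\begin{enumerate}
\item $\mathcal E$ has a nontrivial singular trace.
\item $\mathcal E$ has a nontrivial singular trace which is fully symmetric.
\item $\mathcal E$ has a singular trace which is not fully symmetric.
\item $\mathcal E\neq\mathcal L_1$, and $\pi(A)>0$ for some $A\in\mathcal E$.
\item For some $A\in\mathcal E$,
$$\limsup_{m\to\infty}\pi\Big(\min\Big\{\mu(A),\frac1m\sigma_mC\mu(A)\Big\}\Big)>0.$$
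\item For some $A\in\mathcal E$,
$$\limsup_{m\to\infty}\Big\|\min\Big\{\mu(A),\frac1m\mu(A^{\oplus m})\Big\}\Big\|_E>0.$$
\end{enumerate}
Then the following assertions hold.
\begin{enumerate}[(i)]
\item For every $\mathcal E$, conditions $(1)$, $(2)$ and $(4)$ are equivalent.
\item For every $\mathcal E$, conditions $(3)$ and $(5)$ are equivalent. If $\mathcal E$ is fully symmetric, they are also equivalent to $(6)$.
\item If $(3)$ holds, the traces which are not fully symmetric span a space of dimension $2^{\mathfrak c}$.
\item For every $d\in\mathbb N$, there is a fully symmetric ideal whose traces are exactly the nonnegative combinations of $d$ linearly independent fully symmetric singular traces. This ideal satisfies $(1)$ but not $(3)$.
\end{enumerate}
\end{thm}

The equivalence of $(1)$ and $(4)$ is taken from \cite{SZ}. The remaining assertions are, to our knowledge, new in this generality. By (iii), an ideal with fewer than $2^{\mathfrak c}$ linearly independent traces has only fully symmetric ones. For the size of spaces of traces on the Dixmier ideal, see \cite{Psize}. Assertion (iv) concerns positive traces, and says nothing about the conjecture of Kaftal and Weiss \cite{KW}, which counts discontinuous traces as well.

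The result of \cite{SZ} for Fatou norms is contained in the following corollary, since $\|\cdot\|_0=\|\cdot\|_{\mathcal E}$ for such norms.

\begin{cor}\label{fatou cor}
Let $\mathcal E\neq\mathcal L_1$ be fully symmetric, and set $\|A\|_0=\sup_n\|\mu(A)\chi_{[1,n]}\|_E$. If $\inf_mm^{-1}\|A^{\oplus m}\|_0>0$ for some $A\in\mathcal E$, then $(3)$ holds.
\end{cor}

Condition $(6)$ also solves a geometric problem going back to Braverman and Mekler \cite{BM}. Let $\Omega(x)=\{y:y\prec\prec x\}$, and let $\mathcal Q_E(x)$ be the closed convex hull in $E$ of $\{z:\mu(z)\leq\mu(x)\}$. If $E\neq l_1$ is fully symmetric and has a Fatou norm, then $\Omega(x)=\mathcal Q_E(x)$ if and only if $\pi(x)=0$ (see \cite{KSZ,SZorb}).

\begin{cor}\label{orbit cor}
Let $E\subset c_0$ be a fully symmetric sequence space. Then $\Omega(x)=\mathcal Q_E(x)$ for all $x\in E$ if and only if $\|\min\{\mu(x),m^{-1}\sigma_m\mu(x)\}\|_E\to0$ for all $x\in E$.
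\end{cor}

Together with Theorem \ref{main}(iv), this shows that the Fatou norm cannot be omitted from the theorem of \cite{KSZ} either.

We work with functions on the semi-axis, and pass to operators in Section \ref{sec proof}, where semifinite algebras are also treated. Section \ref{sec dyadic} replaces traces by shift invariant functionals on dyadic sequences. This device is due to Pietsch \cite{Pietsch} (see also \cite{SSUZ,LU}). In these terms, every trace respects bounded displacements of mass to the right, while a fully symmetric trace respects all displacements to the right. Unbounded displacements were already used in \cite{SZorb,KSZ,SZ}. Question \ref{q1} is answered in Section \ref{sec fs} by an intermediate value argument, which splits an unbounded displacement into a summable series of bounded ones. The criteria for $(3)$ are proved in Section \ref{sec nonfs}, and the examples are constructed in Section \ref{sec example}. The idea of adding a singular term to a Marcinkiewicz norm comes from \cite[p.~83]{KS} (see also \cite{Huang}), and traces defined by ultrafilters appear in \cite{Varga}. Our singular term is unbounded, and this is what makes it the only source of traces.

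\section{Definitions and preliminaries}\label{sec prelim}

Statements in \cite{SZ} are cited by their numbers in the arXiv version. Function spaces are taken to be real.

The decreasing rearrangement of $|x|$ is denoted by $\mu(x)$, and we set
$$X(t)=\int_0^t\mu(s,x)\,ds,$$
with the same convention for other letters. Thus $y\prec\prec x$ means $Y\leq X$. A Banach space $E\subset(L_1+L_\infty)(0,\infty)$ is \emph{symmetric} if $\mu(y)\leq\mu(x)$ and $x\in E$ imply $y\in E$ and $\|y\|_E\leq\|x\|_E$. It is \emph{fully symmetric} if the same conclusion follows from $y\prec\prec x$. Spaces on $(0,1)$ and on $\mathbb N$ are defined likewise (see \cite{KPS}). Let
$$(\sigma_sx)(t)=x(t/s),\qquad D_s=s^{-1}\sigma_s,\qquad(Cx)(t)=\frac1t\int_0^tx(u)\,du.$$
The operators $D_s$ are bounded on $E$, and are contractions for $s\geq1$. We put $\pi(x)=\lim_m\|D_m\mu(x)\|_E$ and
$$w_m(x)=\min\{\mu(x),D_mC\mu(x)\},\qquad\text{that is,}\qquad w_m(x)(t)=\min\Big\{\mu(t,x),\frac{X(t/m)}t\Big\}.$$
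This function decreases both in $t$ and in $m$. For positive $x,y$, we have
\begin{equation}\label{sum}
\mu(x+y)\prec\prec\mu(x)+\mu(y)\prec\prec D_{1/2}\mu(x+y).
\end{equation}

A \emph{symmetric functional} is a \emph{positive} linear functional $\varphi$ on $E$ with $\varphi(x)=\varphi(\mu(x))$ for $x\geq0$. Such a functional is bounded, and on the semi-axis it satisfies $\varphi\circ D_s=\varphi$. It is fully symmetric if $\varphi(y)\leq\varphi(x)$ for all $x,y\in E_+$ with $y\prec\prec x$. It is singular if it vanishes on $L_1\cap L_\infty$, which is automatic when $E\not\subset L_1$ (see \cite[Section 2]{SZ}).

Following \cite{KS}, write $y\lhd x$ if there is $m\in\mathbb N$ such that
$$Y(\beta)-Y(m\alpha)\leq X(\beta)-X(\alpha),\qquad 0\leq m\alpha\leq\beta.$$
For sequences, $\alpha$ and $\beta$ are integers. We use three known results.

\begin{thm}[{\cite[Theorems 5.4 and 6.3]{KS}, \cite[Lemma 12]{SZ}}]\label{ks}
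If $y\lhd x$ and $0<\varepsilon<1$, then $(1-\varepsilon)y$ is a convex combination of elements $z$ with $\mu(z)\leq\mu(x)$. Consequently, if $x,y\in E_+$, then $\varphi(y)\leq\varphi(x)$ for every symmetric functional $\varphi$.
\end{thm}

\begin{thm}[{\cite[Theorem 23 and its proof]{SZ}}]\label{pi max}
Let $E$ be a symmetric space on the semi-axis and let $x\in E_+$. Then $\pi(x)$ is the maximum of $\varphi(x)$ over the weak$^*$ compact set of symmetric functionals of norm at most $1$.
\end{thm}

We identify a sequence with the function equal to its $k$th term on $(k-1,k]$. For a function $x$, let $\mathbf Ex$ be the sequence of its averages over these intervals.

\begin{thm}[{\cite[Section 3]{SZ}}]\label{lifting}
\begin{enumerate}[(a)]
\item Let $\mathcal M$ be a semifinite von Neumann algebra which is atomless, or atomic with all atoms of trace $1$. Let $E$ be a symmetric space on the corresponding domain $(0,\tau(1))$ or $\mathbb N$. The rule $\varphi(A)=\varphi(\mu(A))$, $A\geq0$, is a bijection between the symmetric functionals on $E$ and those on $E(\mathcal M,\tau)=\{A:\mu(A)\in E\}$. It preserves full symmetry in both directions.
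\item Let $E$ be a symmetric sequence space. Then $F=\{x\in L_\infty:\mathbf E\mu(x)\in E\}$, normed by $\|x\|_\infty+\|\mathbf E\mu(x)\|_E$, is a symmetric space on the semi-axis. Restriction is a bijection from the symmetric functionals on $F$ onto those on $E$, with inverse given by $\varphi(x)=\varphi(\mathbf E\mu(x))$, $x\geq0$.
\end{enumerate}
\end{thm}

Since $y\prec\prec x$ implies $\mathbf E\mu(y)\prec\prec\mathbf E\mu(x)$, the bijection in (b) also preserves full symmetry in both directions. For the same reason, $F$ is fully symmetric whenever $E$ is.

\section{Passing to dyadic sequences}\label{sec dyadic}

In Sections \ref{sec dyadic}--\ref{sec nonfs}, $E$ is a symmetric space on the semi-axis. Let $\Delta_n=(2^n,2^{n+1}]$. For a sequence $a=\{a_n\}_{n\in\mathbb Z}$, set
$$Ta=\sum_n2^{-n}a_n\chi_{\Delta_n},\qquad(Ra)_n=a_{n-1},\qquad A_n=\sum_{k\leq n}a_k.$$
We denote the sequence of partial sums of any sequence by the corresponding capital letter, and write $b\preceq a$ if $B\leq A$.

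The space $S=\{a:Ta\in E\}$, with the norm $\|a\|=\|Ta\|_E$, is a Banach lattice. For each $n$, the map $a\mapsto A_n$ is a bounded functional on $S$, and $A_n\to0$ as $n\to-\infty$. Since $TR=D_2T$, the shift $R$ is an invertible contraction of $S$. We write $\pi(a)=\pi(Ta)=\lim_M\|R^Ma\|$. A positive linear functional $\theta$ on $S$ with $\theta\circ R=\theta$ is called \emph{invariant}.

For $x\in E$, let $\hat x_n=\int_{\Delta_n}\mu(s,x)\,ds$. The function $T\hat x$ is decreasing, and
\begin{equation}\label{hat}
T\hat x\leq\sigma_2\mu(x),\qquad\mu(x)\leq\sigma_2T\hat x.
\end{equation}
In particular, $\hat x\in S$. Also, $y\prec\prec x$ implies $\hat y\preceq\hat x$.

The next lemma is a form of the Pietsch correspondence \cite{Pietsch,SSUZ,LU}. We include a proof for the present normalization.

\begin{lem}\label{pietsch}
The formula $\theta=\varphi\circ T$ is a bijection between the symmetric functionals on $E$ and the invariant functionals on $S$. Its inverse is given by $\varphi(x)=\theta(\hat x)$, $x\geq0$.
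\end{lem}
\begin{proof}
Let $\varphi$ be symmetric. Then $\varphi\circ T$ is invariant, because $TR=D_2T$. The relations $D_2u\prec\prec v\prec\prec u$ imply $v\lhd u$, with $m=2$. Since
$$D_2T\hat x\prec\prec D_2\mu(x)\prec\prec T\hat x\prec\prec\mu(x),$$
we get $D_2\mu(x)\lhd T\hat x\lhd\mu(x)$. By Theorem \ref{ks}, $\varphi(x)=\varphi(T\hat x)$ for $x\geq0$.

Conversely, let $\theta$ be invariant. If $a,b\in S$ and $B-A\in S$, then $\theta(a)=\theta(b)$, because $b-a=(1-R)(B-A)$. For $x,y\in E_+$, take $a=\widehat{x+y}$ and $b=\hat x+\hat y$. By \eqref{sum}, $0\leq B-A\leq R^{-1}a$. Hence $x\mapsto\theta(\hat x)$ is additive on $E_+$, and it extends to a symmetric functional $\varphi$.

It remains to check that $\varphi(Ta)=\theta(a)$ for $a\in S_+$. For every function $f\geq0$,
\begin{equation}\label{rearr}
\int_0^t\mu(s,f)\,ds\leq\int_0^tf(s)\,ds+t\sup_{s>t}f(s).
\end{equation}
Take $f=Ta$, $b=\hat f$ and $t=2^{n+1}$. Every value of $f$ on $(t,\infty)$ is attained on a set of measure at least $t$, so it is at most $2^{-n}b_n$. Thus $0\leq B-A\leq2b$, and $\theta(a)=\theta(b)=\varphi(f)$.
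\end{proof}

\begin{lem}\label{order}
If $a\in S_+$ and $b$ is a nonnegative sequence with $b\preceq a$, then $Tb\prec\prec3Ta$. In particular, if $E$ is fully symmetric, then $b\in S$ and $\|b\|\leq3\|a\|$.
\end{lem}
\begin{proof}
Let $x=Ta$. By linear interpolation between the dyadic points, $\int_0^tTb\leq\int_0^tTa\leq X(t)$. If $s>t$ and $s\in\Delta_k$, the concavity of $X$ gives
$$(Tb)(s)\leq2^{-k}X(2^{k+1})\leq2X(t)/t.$$
Now apply \eqref{rearr}.
\end{proof}

\begin{lem}\label{compare}
For $x\in E$, $a\in S_+$ and $M\geq0$, we have
\begin{gather*}
\widehat{w_{2^M}(x)}\leq b\wedge R^MB,\quad\text{where }b=\hat x,\\
\mu\big(T(a\wedge R^{M+1}A)\big)\leq2w_{2^M}(Ta).
\end{gather*}
\end{lem}
\begin{proof}
Let $t\in\Delta_n$. The first inequality follows from $X(2^{-M}t)/t\leq2^{-n}B_{n-M}$. For the second, put $y=Ta$. Then $2^{-n}A_{n-M-1}\leq2Y(2^{-M}t)/t$, so $T(a\wedge R^{M+1}A)$ is at most $\min\{y,2D_{2^M}C\mu(y)\}$. It remains to use $\mu(f\wedge g)\leq\mu(f)\wedge\mu(g)$ for $f,g\geq0$.
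\end{proof}

We regard $a\in S_+$ as a distribution of mass on $\mathbb Z$. The position of the level $\lambda>0$ is
$$\nu_a(\lambda)=\min\{n:A_n\geq\lambda\}\in\mathbb Z\cup\{\infty\}.$$
Thus $\nu_a=n$ exactly on the interval $(A_{n-1},A_n]$, which has length $a_n$. Moreover, $\nu_{Ra}=\nu_a+1$, and $b\preceq a$ implies $\nu_a\leq\nu_b$. If $a,b\in S_+$ and $b\preceq a$, set
$$v^k_n=|\{\lambda:\ \nu_a(\lambda)=n,\ \nu_b(\lambda)=n+k\}|,\qquad k\geq0,$$
where $|\cdot|$ is Lebesgue measure. This is the usual quantile coupling. It gives, coordinatewise,
\begin{equation}\label{coupling}
v^k\geq0,\qquad\sum_{k\geq0}v^k\leq a,\qquad b=\sum_{k\geq0}R^kv^k.
\end{equation}

The following lemma, a dyadic relative of Theorem \ref{ks}, controls bounded displacements. The constant does not depend on $M$.

\begin{lem}\label{transport}
If $v^0,\dots,v^M\geq0$ and $\sum_kv^k\leq a\in S$, then $\|\sum_{k=0}^MR^kv^k\|\leq2\|a\|$.
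\end{lem}
\begin{proof}
It suffices to show that $\|\sum_{k=1}^MR^kv^k\|\leq\|a\|$.

First let $v^k=a\chi_{\Omega_k}$, where the sets $\Omega_1,\dots,\Omega_M$ are disjoint. For an integer $0\leq r<2^M$, the arcs
$$I_{k,r}=[2^{-k},2^{1-k})+r2^{-M}\pmod 1,\qquad1\leq k\leq M,$$
are disjoint. Identify each $\Delta_n$ affinely with $[0,1)$. Let $g_r$ be equal to $2^{k-n}v^k_{n-k}$ on the copy of $I_{k,r}$ in $\Delta_n$, and to $0$ off these copies. That copy has measure $|\Delta_{n-k}|$, so $g_r$ is equimeasurable with $T(\sum_{k\geq1}v^k)$. Hence $\|g_r\|_E\leq\|a\|$. Each point lies in $I_{k,r}$ for exactly $2^{M-k}$ values of $r$, and therefore
$$2^{-M}\sum_rg_r=T\Big(\sum_{k=1}^MR^kv^k\Big).$$
This proves the estimate in the first case.

In general, fix $N$ and round every $v^k_n$ down to an integer multiple of $a_n/N$. The rounded family is an average of $N$ families of the first kind. The rounding changes $\sum_{k\geq1}R^kv^k$ by at most $M\|a\|/N$ in norm. Let $N\to\infty$.
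\end{proof}

\section{Existence of fully symmetric functionals}\label{sec fs}

The aim of this section is Theorem \ref{fs exists}. We begin with a Hahn--Banach argument of the kind used in \cite[Section 5]{SZ}.

\begin{lem}\label{hb}
Suppose that $E$ has no nonzero fully symmetric functional. Then, for every $a\in S_+$ and $\varepsilon>0$, there are $m\in\mathbb N$ and $u\in S_+$ such that $R^ma\preceq u$ and $\|u\|<\varepsilon$.
\end{lem}
\begin{proof}
For $c\in S$, set
$$q(c)=\inf\{\|u\|:\ u\in S_+,\ c\preceq u\},\qquad p(c)=\limsup_{N\to\infty}q\Big(\frac1N\sum_{j<N}R^jc\Big),$$
where the sum starts at $j=0$. Both functionals are sublinear, monotone with respect to $\preceq$, and take values in $[0,\|c\|]$. Moreover, $p(\pm(c-Rc))=0$.

Choose a linear functional $\theta\leq p$ with $\theta(a)=p(a)$. Then $\theta\circ R=\theta$, and $\theta(c)\leq0$ whenever $c\preceq0$. So $\theta$ is invariant and monotone with respect to $\preceq$. By Lemma \ref{pietsch}, it comes from a fully symmetric functional, and hence $\theta=0$. Thus $p(a)=0$. Since $R^Na\preceq N^{-1}\sum_{j<N}R^ja$, we get $q(R^Na)\to0$.
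\end{proof}

\begin{thm}\label{fs exists}
If $\pi\neq0$ on $E$, then $E$ has a nonzero fully symmetric functional.
\end{thm}
\begin{proof}
Assume that there is no such functional. Fix $u^0\in S_+$ and $\varepsilon>0$. Applying Lemma \ref{hb} repeatedly, we find $m_j\in\mathbb N$ and $u^j\in S_+$ with
$$R^{m_j}u^j\preceq u^{j+1},\qquad\|u^{j+1}\|\leq2^{-j-1}\varepsilon,\qquad j\geq0.$$
Put $b=R^{m_0}u^0$ and $\nu_j=\nu_{u^j}$. Then
$$\nu_1\leq\nu_b,\qquad\nu_{j+1}\leq\nu_j+m_j.$$
Since $\|u^j\|\to0$, we have $U^j_n\to0$ as $j\to\infty$, for every $n$. Hence $\nu_j(\lambda)\to\infty$ for every $\lambda>0$.

If $\nu_b(\lambda)<\infty$, let $j(\lambda)$ be the least $j\geq1$ with $\nu_{j+1}(\lambda)>\nu_b(\lambda)$. For $j=j(\lambda)$, we have
$$\nu_j(\lambda)\leq\nu_b(\lambda)<\nu_j(\lambda)+m_j.$$
For $j\geq1$ and $0\leq k<m_j$, define
$$v^{j,k}_n=|\{\lambda:\ j(\lambda)=j,\ \nu_j(\lambda)=n,\ \nu_b(\lambda)=n+k\}|,\qquad b^j=\sum_{k<m_j}R^kv^{j,k}.$$
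Then $\sum_kv^{j,k}\leq u^j$, and $b=\sum_{j\geq1}b^j$ coordinatewise. By Lemma \ref{transport}, $\|b^j\|\leq2^{1-j}\varepsilon$. As $S$ is complete, the series converges in norm, and its sum must be $b$. Therefore
$$\pi(u^0)\leq\|R^{m_0}u^0\|\leq2\varepsilon.$$
So $\pi=0$ on $S_+$. By \eqref{hat}, $\pi=0$ on $E$, which is a contradiction.
\end{proof}

\section{Functionals which are not fully symmetric}\label{sec nonfs}

We first study a single functional (Theorem \ref{hereditary}). From this we derive the two criteria (Theorems \ref{criterion} and \ref{norm criterion}), and then we count the functionals (Theorem \ref{dimension}).

\begin{lem}\label{uniform}
Let $x=\mu(x)$, $y=\mu(y)$ and $y\prec\prec x$. Then $y\lhd x+w_m(x+y)$ for every $m\in\mathbb N$.
\end{lem}
\begin{proof}
Let $0\leq m\alpha\leq\beta$. If $t\in(m\alpha,\beta)$ and $Y(t)\leq X(\alpha)$, then
$$y(t)\leq\frac{Y(t)}t\leq\frac{X(t/m)}t,$$
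so $y(t)\leq w_m(x+y)(t)$. The integral of $y$ over the remaining points of $(m\alpha,\beta)$ is at most $\max\{Y(\beta)-X(\alpha),0\}\leq X(\beta)-X(\alpha)$. Hence
$$\int_{m\alpha}^\beta y\leq\int_\alpha^\beta(x+w_m(x+y)).\qedhere$$
\end{proof}

For a fixed $a\in S_+$, an integer $M\geq0$ and a number $K\geq2$, consider the sets
$$P(M,K)=\{n:\ A_n\leq KA_{n-M}\},\qquad Q(M,K)=\{n:\ A_{n+M}>KA_n\}.$$
The set $P(M,K)$ decreases with $M$ and increases with $K$.

\begin{lem}\label{flat}
Let $\rho$ be a lattice seminorm on $S$ with $\rho\circ R\leq\rho$. If $\rho(a\chi_{P(M,K)})\to0$ as $M\to\infty$ for every $K\geq2$, then $\rho(a\wedge R^MA)\to0$.
\end{lem}
\begin{proof}
If $n\notin P(M,K)\cup P(L,2)$, then $A_{n-M}<A_n/K<2(A_n-A_{n-L})/K$. Thus
$$a\wedge R^MA\leq a\chi_{P(M,K)}+a\chi_{P(L,2)}+\frac2K\sum_{j=0}^{L-1}R^ja.$$
It follows that
$$\limsup_{M\to\infty}\rho(a\wedge R^MA)\leq\rho(a\chi_{P(L,2)})+\frac{2L}K\rho(a).$$
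Let $K\to\infty$, and then $L\to\infty$.
\end{proof}

\begin{lem}\label{maximal}
Every invariant functional $\theta$ satisfies $\theta(a\chi_{Q(M,K)})\leq\theta(a)/K$.
\end{lem}
\begin{proof}
Write $Q=Q(M,K)$. If $\nu_a(\lambda)=n\in Q$, then $K\lambda<A_{n+M}$, so $n\leq\nu_a(K\lambda)\leq n+M$. For $0\leq k\leq M$, set
$$v^k_n=\chi_Q(n)\,|\{\lambda:\ \nu_a(\lambda)=n,\ \nu_a(K\lambda)=n+k\}|.$$
Then $\sum_kv^k=a\chi_Q$ and $\sum_kR^kv^k\leq a/K$. Apply $\theta$.
\end{proof}

\begin{thm}\label{hereditary}
For a symmetric functional $\varphi$ on $E$, the following are equivalent.
\begin{enumerate}[(a)]
\item Every symmetric functional $\psi\leq\varphi$ is fully symmetric.
\item $\varphi(w_m(x))\to0$ for every $x\in E$.
\end{enumerate}
If they fail, there are a symmetric functional $\psi\leq\varphi$ and $x,y\in E_+$ such that $y\prec\prec x$ and $\psi(x)=0<\psi(y)$.
\end{thm}
\begin{proof}
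Assume (b), and let $\psi\leq\varphi$ be symmetric. If $x,y\in E_+$ are decreasing and $y\prec\prec x$, then Lemma \ref{uniform} and Theorem \ref{ks} give
$$\psi(y)\leq\psi(x)+\varphi(w_m(x+y)).$$
Letting $m\to\infty$, we obtain (a).

Now suppose that (b) fails, and let $\theta=\varphi\circ T$. By Lemmas \ref{pietsch} and \ref{compare}, there is $a\in S_+$ with $\theta(a\wedge R^MA)\not\to0$. By Lemma \ref{flat}, there are $K\geq2$ and $\delta>0$ such that $\theta(a\chi_{P(M,K)})\geq\delta$ for all $M$. Enlarging $K$, we may assume that $\theta(a)/K\leq\delta/2$. Let
$$W_M=\{n:\ A_n>0,\ K^{-1}A_{n+M}\leq A_n\leq KA_{n-M}\}.$$
By Lemma \ref{maximal}, $\theta(a\chi_{W_M})\geq\delta/2$ for all $M$.

Put $G_l=(K^{l-1},K^{l+2}]$ for $l\in\mathbb Z$. For $r\in\{0,1,2,3\}$, define
$$\Omega^r_M=\{n:\ \text{there is }l\equiv r\ (\mathrm{mod}\ 4)\text{ such that }A_{n-M},A_{n+M}\in G_l\}.$$
These sets decrease with $M$. If $n\in W_M$ and $A_n\in(K^l,K^{l+1}]$, then $A_{n\pm M}\in G_l$. Hence $W_M\subset\bigcup_r\Omega_M^r$, and we can fix $r$ such that the functional
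$$\theta'(c)=\lim_{M\to\infty}\theta(c\chi_{\Omega^r_M}),\qquad c\in S,$$
satisfies $\theta'(a)\geq\delta/8$. The limit exists, by monotonicity for $c\geq0$ and by linearity in general. Clearly $0\leq\theta'\leq\theta$. We have
$$\theta\big((Rc)\chi_{\Omega^r_M}\big)=\theta\big(c\chi_{\Omega^r_M-1}\big),\qquad\Omega^r_{M+1}\subset\Omega^r_M-1\subset\Omega^r_{M-1},$$
so $\theta'$ is invariant.

Let $\Gamma=\bigcup_{l\equiv r}(K^{l+2},K^{l+3}]$, which is disjoint from every $G_l$ with $l\equiv r$. Set $b_n=|\Gamma\cap(A_{n-1},A_n]|$. Then $0\leq b\leq a$, and $b=0$ on $\Omega^r_1$. Hence $\theta'(b)=0$. On the other hand, given $\lambda>0$, choose $l\equiv r$ with $K^{l+3}\leq\lambda<K^{l+7}$. Then
$$|\Gamma\cap(0,\lambda]|\geq K^{l+3}-K^{l+2}\geq\frac{\lambda}{2K^4}.$$
Therefore $a\preceq2K^4b$, and Lemma \ref{order} gives $Ta\prec\prec6K^4Tb$. The symmetric functional $\psi$ corresponding to $\theta'$, together with $x=6K^4Tb$ and $y=Ta$, has the required properties.
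\end{proof}

\begin{thm}\label{criterion}
All symmetric functionals on $E$ are fully symmetric if and only if $\pi(w_m(x))\to0$ for every $x\in E$.
\end{thm}
\begin{proof}
By Theorem \ref{hereditary}, all symmetric functionals are fully symmetric if and only if $\varphi(w_m(x))\downarrow0$ for all symmetric $\varphi$ and all $x$. By Dini's theorem, this convergence is then uniform on the weak$^*$ compact set in Theorem \ref{pi max}. That theorem now gives the assertion.
\end{proof}

\begin{thm}\label{norm criterion}
If $E$ is fully symmetric, the following are equivalent.
\begin{enumerate}[(a)]
\item All symmetric functionals on $E$ are fully symmetric.
\item $\|w_m(x)\|_E\to0$ for every $x\in E$.
\item $\|\min\{\mu(x),D_m\mu(x)\}\|_E\to0$ for every $x\in E$.
\end{enumerate}
\end{thm}
\begin{proof}
(a)$\Rightarrow$(b). By Theorem \ref{criterion} and Lemma \ref{compare},
\begin{equation}\label{pi small}
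\pi(u\wedge R^MU)\to0,\qquad u\in S_+.
\end{equation}
Fix $a\in S_+$ and $K\geq2$. For $n$ with $a_n>0$, let $m(n)$ be the largest $M$ with $n\in P(M,K)$. It is finite, because $A_{n-M}\to0$ as $M\to\infty$. We move the mass $a_n$ to the left by half of this distance. More precisely, for $M\geq0$ set
$$c^M_j=\sum\{a_n:\ a_n>0,\ m(n)\geq2M,\ n-\lfloor m(n)/2\rfloor=j\}.$$
If $n$ contributes to $\sum_{i\leq j}c_i^M$, then $n-m(n)\leq j-M$, and so $A_n\leq KA_{j-M}$. The sum of $a_n$ over all $n$ satisfying the last inequality is at most $KA_{j-M}$. Hence $c^M\preceq KR^Ma$.

In particular, $c^0\in S$ by Lemma \ref{order}. With $u=c^0+Ka$, we have $c^M\leq u\wedge R^MU$. By \eqref{pi small}, $\pi(c^M)\to0$.

For $M\geq L$, the construction gives
$$a\chi_{P(2M,K)}\preceq R^Mc^M\leq R^Mc^L.$$
By Lemma \ref{order}, $\limsup_M\|a\chi_{P(2M,K)}\|\leq3\pi(c^L)$. Letting $L\to\infty$, we see that $\|a\chi_{P(M,K)}\|\to0$. Lemma \ref{flat} yields $\|a\wedge R^MA\|\to0$. Now (b) follows from Lemma \ref{compare} and \eqref{hat}.

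(b)$\Rightarrow$(c). This holds because $\mu(x)\leq C\mu(x)$.

(c)$\Rightarrow$(a). Suppose that a symmetric functional $\varphi$ is not fully symmetric, and let $\theta=\varphi\circ T$. By Lemma \ref{pietsch}, there are $a,b\in S_+$ with $b\preceq a$ and $\delta=\theta(b)-\theta(a)>0$. Take $v^k$ as in \eqref{coupling}. For every $M\geq1$, the sequence $b^M=\sum_{k\geq2M}R^kv^k$ satisfies
$$\theta(b^M)=\theta(b)-\sum_{k<2M}\theta(v^k)\geq\delta.$$
Spread each portion of mass uniformly along its path, by setting
$$c=\sum_{k\geq0}\frac1{k+1}\sum_{j=0}^kR^jv^k,\qquad g^M=\sum_{k\geq2M}\frac1{k+1}\sum_{j=M}^kR^jv^k.$$
Then $c\preceq a$, so $c\in S$. Also, $g^M\leq c\wedge R^Mc$. Since $(k-M+1)/(k+1)\geq1/2$ for $k\geq2M$, we have $b^M\preceq2g^M$. For $x=Tc$, Lemma \ref{order} therefore gives
$$\delta\leq\|\theta\|\,\|b^M\|\leq6\|\theta\|\,\|c\wedge R^Mc\|\leq6\|\theta\|\,\|\min\{\mu(x),D_{2^M}\mu(x)\}\|_E.$$
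So (c) fails.
\end{proof}

\begin{thm}\label{dimension}
If $E$ has a symmetric functional which is not fully symmetric, then such functionals span a space of dimension $2^{\mathfrak c}$.
\end{thm}
\begin{proof}
Since $E$ has cardinality $\mathfrak c$, the dimension is at most $2^{\mathfrak c}$.

Take $\theta$, $a$, $b$ and $v^k$ as in the last part of the preceding proof; their choice did not use the full symmetry of $E$. The series $\sum_kR^kv^k$ does not converge in norm, since otherwise $\theta(b)=\sum_k\theta(v^k)\leq\theta(a)$. Hence there are $\varepsilon>0$ and disjoint intervals $[k_l,k_l']$, with $k_l\to\infty$, such that
$$\Big\|\sum_{k=k_l}^{k_l'}R^kv^k\Big\|\geq2\varepsilon,\qquad l\in\mathbb N.$$
For $J\subset\mathbb N$, put $u_J=\sum_{l\in J}\sum_{k=k_l}^{k_l'}v^k\leq a$. By Lemma \ref{transport}, $\|R^{k_l}u_J\|\geq\varepsilon$ for every $l\in J$. Thus $\pi(u_J)\geq\varepsilon$ whenever $J$ is infinite.

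Let $\omega$ be a free ultrafilter on $\mathbb N$. For $J\in\omega$, the invariant functionals $\eta$ with $\|\eta\|\leq1$ and $\eta(u_J)\geq\varepsilon$ form a weak$^*$ compact set, which is nonempty by Theorem \ref{pi max}. These sets have the finite intersection property, because $u_J$ increases with $J$. Choose $\theta_\omega$ in their intersection.

For every $\eta\in S^*$, the map $J\mapsto\eta(u_J)$ is a bounded finitely additive measure on $\mathbb N$, and hence a Radon measure on $\beta\mathbb N$. This measure depends linearly on $\eta$ and has at most countably many atoms. The measure associated with $\theta_\omega$ has an atom at $\omega$. So, for any basis of the span of the $\theta_\omega$, every free ultrafilter is an atom of the measure of some basis element. There are $2^{\mathfrak c}$ free ultrafilters, and therefore the basis has at least $2^{\mathfrak c}$ elements.

Finally, for each $\omega$ and sufficiently small $s>0$, we have $(\theta+s\theta_\omega)(b)>(\theta+s\theta_\omega)(a)$. Recall that $a=\hat x$ and $b=\hat y$ for some $x,y\in E_+$ with $y\prec\prec x$. So neither $\theta$ nor $\theta+s\theta_\omega$ corresponds to a fully symmetric functional, and $\theta_\omega$ lies in their span.
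\end{proof}

\section{The sets of symmetric and fully symmetric functionals may coincide}\label{sec example}

Fix distinct free ultrafilters $\omega_1,\dots,\omega_d$ on $\mathbb N$. For $x\in L_\infty(0,\infty)$, set
$$N(x)=\sup_{t\geq1}t^{-1/2}X(t).$$
If $N(x)<\infty$, define, for $1\leq i\leq d$ and $r\in\mathbb Z$,
$$p_{i,r}(x)=\lim_{j\to\omega_i}2^{-j^2}X(2^{2j^2+r}),\qquad\Phi_i(x)=\sup_{r\in\mathbb Z}p_{i,r}(x)\in[0,\infty].$$
Each $p_{i,r}$ is a seminorm, monotone with respect to $\prec\prec$. It increases with $r$, and
\begin{equation}\label{p bound}
p_{i,r}(x)\leq2^{r/2}N(x).
\end{equation}
Let $E$ be the space of all sequences $x$ for which
$$\|x\|_E=N(x)+\sum_{i=1}^d\Phi_i(x)<\infty.$$

\begin{thm}\label{example}
The space $E\subset c_0$ is a fully symmetric Banach sequence space. The restrictions of $\Phi_1,\dots,\Phi_d$ to $E_+$ extend to linearly independent singular fully symmetric functionals. Every symmetric functional on $E$ is a nonnegative combination of them.
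\end{thm}
\begin{proof}
The sequences with $N(x)<\infty$ form a Marcinkiewicz space contained in $c_0$, which is complete in the norm $N$. By \eqref{p bound}, each $\Phi_i$ is lower semicontinuous on this space. A Cauchy sequence $\{x_n\}$ in $E$ has a limit $x$ in the norm $N$, and
$$\Phi_i(x-x_n)\leq\liminf_{k\to\infty}\Phi_i(x_k-x_n)\to0,\qquad n\to\infty.$$
So $E$ is complete. Its full symmetry is clear.

Let $F$ be the function space from Theorem \ref{lifting}(b). It consists of the bounded functions for which $\|x\|_\infty+N(x)+\sum_i\Phi_i(x)$ is finite, and this expression is an equivalent norm on it. It suffices to describe the symmetric functionals on $F$. Let $S$ be the dyadic lattice of $F$. For $a\in S$, put
$$(\Lambda a)(i,r)=\lim_{j\to\omega_i}2^{-j^2}a_{2j^2+r}.$$
The map $\Lambda$ is linear, and $|\Lambda a|=\Lambda|a|$. For $a\geq0$ and $n\in\mathbb N$,
$$\sum_{|r|<n}(\Lambda a)(i,r)\leq p_{i,n}(Ta)\leq\Phi_i(Ta).$$
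Thus $\Lambda$ maps $S$ into $l_1(\{1,\dots,d\}\times\mathbb Z)$, and $\theta_i(a)=\sum_r(\Lambda a)(i,r)$ is an invariant functional.

For $x\in F$, we have $(\Lambda\hat x)(i,r)=p_{i,r+1}(x)-p_{i,r}(x)$. By \eqref{p bound}, $p_{i,r}(x)\to0$ as $r\to-\infty$, so $\theta_i(\hat x)=\Phi_i(x)$. By Lemma \ref{pietsch}, $\Phi_i$ agrees on $F_+$ with a symmetric functional, and
\begin{equation}\label{l1}
\sum_i\Phi_i(T|a|)=\sum_i\theta_i(|a|)=\|\Lambda a\|_1,\qquad a\in S.
\end{equation}
The definition of $\Phi_i$ shows that this functional is fully symmetric and singular.

Next, consider the decreasing function
$$z=\sum_{l\geq1}2^{-l^2}\chi_{(0,2^{2l^2+1}]},\qquad Z(t)=\sum_{l\geq1}2^{-l^2}\min\{t,2^{2l^2+1}\}.$$
Comparison with geometric series gives $N(z)<\infty$. For fixed $r$,
$$2^{-j^2}Z(2^{2j^2+r})\leq2+2\sum_{l<j}2^{l^2-j^2}+2^r\sum_{l>j}2^{j^2-l^2}\to2,\qquad j\to\infty.$$
Hence $z\in F$. Choose pairwise disjoint sets $J_i\in\omega_i$. Let $u^i$ be the sequence equal to $2^{j^2}$ at the index $2j^2$ for $j\in J_i$, and to $0$ elsewhere. Then $0\leq Tu^i\leq z$, so $u^i\in S$. Since the gaps between the numbers $2j^2$ tend to infinity, $\Lambda R^ru^i$ is the unit vector $e_{i,r}$. In particular, $\theta_1,\dots,\theta_d$ are linearly independent.

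Finally, let $\varphi$ be any symmetric functional on $F$, and let $\theta=\varphi\circ T$. For $x\in F_+$, we have
$$\|D_mx\|_\infty=m^{-1}\|x\|_\infty,\qquad N(D_mx)\leq m^{-1/2}(N(x)+\|x\|_\infty),\qquad\Phi_i(D_mx)=\Phi_i(x).$$
Letting $m\to\infty$ in $\varphi(x)=\varphi(D_mx)\leq\|\varphi\|\,\|D_mx\|_F$, we find a constant $\gamma$ such that $\varphi(x)\leq\gamma\sum_i\Phi_i(x)$ on $F_+$. By \eqref{l1}, $|\theta(a)|\leq\gamma\|\Lambda a\|_1$ for all $a\in S$. Hence $\theta=g\circ\Lambda$ for some bounded functional $g$ on $l_1$. By invariance,
$$g(e_{i,r})=\theta(R^ru^i)=\theta(u^i),\qquad r\in\mathbb Z.$$
Therefore $\theta=\sum_i\theta(u^i)\theta_i$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec proof}

We prove assertions (i)--(iii) in the semifinite setting. Let $\mathcal M$ be either atomless with $\tau(1)\in\{1,\infty\}$, or atomic and infinite with all atoms of trace $1$. Let $E$ be a symmetric space on $(0,\tau(1))$ or on $\mathbb N$, respectively. On $(0,1)$, the function $\sigma_mx$ is restricted to $(0,1)$. On $\mathbb N$, the letter $C$ denotes the Ces\`aro operator.

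\begin{thm}\label{general}
Read conditions $(1)$--$(3)$, $(5)$ and $(6)$ of Theorem \ref{main} with $E(\mathcal M,\tau)$ in place of $\mathcal E$, with symmetric functionals in place of traces, and with $\mu(A^{\oplus m})=\sigma_m\mu(A)$. Replace $(4)$ by the following condition.
\begin{enumerate}
\item[$(4')$] Either $E\not\subset L_1$ and $\pi(x)>0$ for some $x\in E$, or $E\subset L_1$ and
$$\lim_{m\to\infty}\|(D_m\mu(x))\chi_{(0,1)}\|_E>0\quad\text{for some }x\in E.$$
\end{enumerate}
Then assertions {\rm(i)--(iii)} of Theorem \ref{main} hold. The word ``singular'' may be omitted from $(3)$.
\end{thm}
\begin{proof}
By Theorem \ref{lifting}(a), we may work on $E$ itself. The equivalence $(1)\Leftrightarrow(4')$ is \cite[Theorem 49(i)]{SZ}, and $(2)\Rightarrow(1)$ is trivial. For (i), it remains to prove $(4')\Rightarrow(2)$.

If $E\subset L_1$, every symmetric functional is the sum of a singular symmetric functional and a nonnegative multiple of the integral. For function spaces, see \cite[Lemmas 26 and 27]{SZ}; on $l_1$, the singular part is zero. The integral is fully symmetric, so a functional which is not fully symmetric has a singular part which is not fully symmetric. If $E\not\subset L_1$, all symmetric functionals are singular. This proves the last assertion of the theorem. It also shows that, in (iii), singular and arbitrary functionals give the same dimension.

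\emph{Spaces on the semi-axis.} Assertions (ii) and (iii) are Theorems \ref{criterion}, \ref{norm criterion} and \ref{dimension}. If $E\not\subset L_1$, then $(4')\Rightarrow(2)$ is Theorem \ref{fs exists}.

If $E\subset L_1$, consider the symmetric space $G=E+L_\infty$ on the semi-axis, that is,
$$G=\{x:\ \mu(x)\chi_{(0,1)}\in E\},\qquad\|x\|_G=\|\mu(x)\chi_{(0,1)}\|_E.$$
Condition $(4')$ says that $\pi\neq0$ on $G$. By Theorem \ref{fs exists}, $G$ has a nonzero fully symmetric functional $\varphi$. Every symmetric functional on $G$ vanishes on $L_\infty$, because $D_21=1/2$. Thus $\varphi(x)=\varphi(\mu(x)\chi_{(0,1)})$ for $x\in G_+$, and the restriction of $\varphi$ to $E$ is nonzero, singular and fully symmetric.

\emph{Spaces on $(0,1)$.} Define $G$ by the same formula. The argument just given proves $(4')\Rightarrow(2)$. Restriction maps the symmetric functionals on $G$ injectively to singular symmetric functionals on $E$. This map is onto. Indeed, let $\varphi$ be singular and symmetric on $E$, and let $x\in G_+$ be bounded outside a set $\Omega$ of measure $1$. Then $\mu(x)\chi_{(0,1)}-\mu(x\chi_\Omega)$ is bounded, so
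$$\varphi(\mu(x)\chi_{(0,1)})=\varphi(\mu(x\chi_\Omega)).$$
Since one set $\Omega$ can serve for any two given functions, the left-hand side is additive in $x$ and defines the required extension.

This bijection preserves full symmetry in both directions, and $G$ is fully symmetric when $E$ is. The quantities in $(5)$ and $(6)$, computed for $x$ in $G$, equal those computed for $\mu(x)\chi_{(0,1)}$ in $E$. Thus (ii) and (iii) for $E$ follow from the same assertions for $G$.

\emph{Sequence spaces.} Let $F$ be as in Theorem \ref{lifting}(b). The norms of $E$ and $F$ are equivalent on sequences. If $(4')$ holds, then $E\neq l_1$ and $\pi\neq0$ on $F$, so Theorem \ref{fs exists} gives $(2)$.

For every $x\in F$, there is a decreasing sequence $\xi\in E$ with $\mu(x)\leq\xi$, namely $\xi_k=\mu(k-1,x)$. For a decreasing sequence $\xi\geq0$, the function $t^{-1}\int_0^t\xi$ lies between the sequence of Ces\`aro means of $\xi$ and twice that sequence. Hence each of $(5)$ and $(6)$ holds for $E$ if and only if it holds for $F$. So (ii) and (iii) for $E$ follow from the same assertions for $F$.
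\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The traces on $\mathcal E$ are exactly its symmetric functionals, and $(4')$ coincides with $(4)$ when $\mathcal M=B(H)$. So (i)--(iii) follow from Theorem \ref{general}. Assertion (iv) follows from Theorems \ref{example} and \ref{lifting}(a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{fatou cor}]
Let $x=\mu(A)$, and choose $\delta>0$ with $\|D_mx\|_0>2\delta$ for all $m$. Since $E\neq l_1$, all symmetric functionals on the space $F$ of Theorem \ref{lifting}(b) are singular. By Theorem \ref{pi max}, $\pi$ vanishes on finitely supported sequences. We can therefore choose, inductively, integers $m_1<m_2<\cdots$ and $0=s_0<s_1<\cdots$ such that the sequences
$$y_l=D_{m_l}(x\chi_{(s_{l-1},s_l]})$$
satisfy $\|y_l\|_E>\delta$. Their supports are disjoint. Hence $y=\sum_ly_l$ is the image of $x$ under a contraction of both $l_1$ and $l_\infty$. So $y\prec\prec x$, and $y\in E$.

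For $m\leq m_l$, we have $y_l\leq\min\{y,D_mCx\}$, where $C$ acts on functions. Thus $\|w_m(x+\mu(y))\|_F\geq\delta$ for every $m$. Theorem \ref{norm criterion}, applied to $F$, gives $(3)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{orbit cor}]
If $\Omega(x)=\mathcal Q_E(x)$ for all $x$, then every symmetric functional on $E$ is fully symmetric. So $(6)$ fails, by Theorem \ref{main}(ii).

Conversely, suppose that $(6)$ fails, and let $y\prec\prec x\in E$. We may assume that $x=\mu(x)$ and $y=\mu(y)$. By Theorem \ref{norm criterion}, applied to $F$, the decreasing sequences $v_m=\mathbf Ew_m(x+y)$ tend to $0$ in $E$. Lemma \ref{uniform}, with integer $\alpha$ and $\beta$, gives $y\lhd x+v_m$. By Theorem \ref{ks}, $(1-\varepsilon)y$ is a convex combination of sequences $z$ with $\mu(z)\leq x+v_m$.

Each such $z$ lies in $c_0$. Arranging its nonzero terms by decreasing modulus, we can write $z=z'+z''$ with $\mu(z')\leq x$ and $\mu(z'')\leq v_m$. Hence $(1-\varepsilon)y$ is within distance $\|v_m\|_E$ of $\mathcal Q_E(x)$. Letting $m\to\infty$ and $\varepsilon\to0$, we get $y\in\mathcal Q_E(x)$. The inclusion $\mathcal Q_E(x)\subset\Omega(x)$ is clear.
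\end{proof}

\end{document}
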